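\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\BC{\mathbb{C}}
\def\BP{\mathbb{P}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\Zu{\mathbb{Z}_{\mathbf{u}}}
\def\Zp{\mathbb{Z}'_{\mathbf{u}}}
\def\Fu{\mathbb{F}_{\mathbf{u}}}
\def\CA{\mathcal{A}}
\def\CD{\mathcal{D}}
\def\CM{\mathcal{M}}
\def\CV{\mathcal{V}}
\def\sT{{\mathsf{T}}}
\def\fZ{\mathfrak{Z}}
\def\ofZ{\overline{\mathfrak{Z}}}
\def\bd{{\mathbf{d}}}
\def\bla{{\boldsymbol{\lambda}}}
\def\bmu{{\boldsymbol{\mu}}}
\def\bnu{{\boldsymbol{\nu}}}
\def\glnhat{U_q(\widehat{\mathfrak{gl}}_n)}
\def\Kint{K^{\mathrm{int}}}
\def\Kloc{K^{\mathrm{loc}}}
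\def\Vloc{V^{\mathrm{loc}}}
\def\const{\mathrm{const}}

\title{Affine Laumon space and the dual Verma module of $\glnhat$: a determinant proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Shen's theorem that the dual PBW basis of the universal Verma module of $\glnhat$ is an integral basis of the equivariant K-theory of affine Laumon spaces. It follows that this K-theory specializes to the contragredient dual Verma module away from the critical level. In place of stable envelopes, we evaluate a single determinant from its divisibility, its degree and its constant term.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Laumon space}
A based map from $\BP^1$ to the flag variety of $GL_n$ is a flag of subbundles of $\mathcal{O}_{\BP^1}^{\oplus n}$ with a prescribed fiber at infinity. Allowing subsheaves gives the Laumon spaces $\CM^{\mathrm{fin}}_\bd$, indexed by the degree $\bd\in\BZ_{\ge0}^{n-1}$. Braverman and Finkelberg \cite{BF} identified their localized equivariant K-theory with the universal Verma module of $U_q(\mathfrak{sl}_n)$. Without localization one finds the \emph{dual} Verma module. This was shown in cohomology by Feigin, Finkelberg, Frenkel and Rybnikov \cite[Theorem 3.5]{FFFR}, and in K-theory by Shen \cite[Theorem 3.1]{Shen}.

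\subsection{Affine Laumon space}
The affine Laumon spaces $\CM_\bd$, $\bd\in\BZ_{\ge0}^n$, play the same role for $\glnhat$. They carry an action of a torus $\sT$ of rank $n+2$. Building on \cite{BF,Tsy}, Negu\c{t} \cite{N18} proved that
\[
\Kint=\bigoplus_\bd K_\sT(\CM_\bd)
\]
becomes the universal Verma module over the fraction field of $K_\sT(\mathrm{pt})$. Shen \cite[Theorem 4.1]{Shen} then determined $\Kint$ itself: it is the lattice spanned by the dual PBW basis. He deduced that its specializations at non-critical level are dual Verma modules. For the related picture in homology, see \cite[Section 6]{BMRT}.

We reprove Shen's results as Theorem \ref{thm:main} and Corollary \ref{cor:main}. The finite Laumon spaces are the case $d_n=0$ and need no separate argument.

\subsection{Strategy of proof}
It is enough to find classes in $K_\sT(\CM_\bd)$ whose matrix of pairings with the PBW basis is invertible over $K_\sT(\mathrm{pt})$. Shen makes this matrix triangular. To do so he constructs stable envelopes \cite{MO}, adapting the existence theorem of \cite{Ok21} to a variety with no polarization. He also describes the fixed components of a subtorus, and compares the attracting order with a combinatorial order by working in local coordinates.

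Our observation is that only the determinant of the matrix matters. By localization it is the product of two determinants, one for the chosen classes and one for the PBW basis, and these can be treated independently. We take the closures of the Bia{\l}ynicki-Birula cells, whose determinant is immediate. Integrality of the pairing then shows that the determinant of the PBW basis is divisible by an explicit product. The quotient is found as for the Vandermonde determinant, by comparing degrees and constant terms. None of the three steps listed above is needed.

Several ingredients come from earlier work. Closures of cells are used for the finite Laumon spaces in \cite[Section 3]{Shen}. Lemma \ref{lem:pbw}, with its height statistic and its cancellation on the diagonal, is a one-variable version of estimates in \cite[Section 4.2]{Shen}; we prove it in full. The principle that a bounded Laurent polynomial is constant is the rigidity argument of \cite{Ok15}. Computing a determinant by divisibility and degree is the classical approach to the Shapovalov form \cite{Sha,KK}; see \cite{Ohk} for an instance in the quantum toroidal setting.

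To specialize the parameters one must also bound the denominators of the lowering operators. In \cite[Section 4.3]{Shen} this is done by computing with the Hopf pairing. We use a Koszul complex, which gives an explicit denominator (Proposition \ref{prop:denom}).

\section{Laumon spaces and quantum affine algebra}

Here we state the definitions and the facts about the localized action that we use. They are taken from \cite{N13,N18}, and our normalizations are those of \cite{Shen}.

\subsection{Affine Laumon space}

\subsubsection{The quiver variety}
Fix $n\ge2$. For $a\in\BZ/n$, let $V_a$ be a vector space of dimension $d_a$ and let $W_a$ be a line. A point of $\CM_\bd$ is a collection of maps
\[
X_a\colon V_a\to V_a,\quad Y_a\colon V_{a-1}\to V_a,\quad A_a\colon W_a\to V_a,\quad B_a\colon V_{a-1}\to W_a,
\]
taken up to $\prod_aGL(V_a)$, such that $[X,Y]+AB=0$ and the image of $A$ generates $V=\bigoplus V_a$ under $X$ and $Y$. The variety $\CM_\bd$ is smooth. Being a GIT quotient, it is projective over the spectrum of the ring of invariant functions.

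The torus $\sT$ has characters $u_1,\dots,u_n,q,p$. For $1\le a\le n$ it acts on the four maps with weights $q^{-2}$, $p^{-2\delta_{a1}}$, $u_a^{-2}$ and $u_a^2q^{-2}p^{-2\delta_{a1}}$. Put
\[
\Zu=\BZ[u_1^{\pm1},\dots,u_n^{\pm1},q^{\pm1},p^{\pm1}],\qquad \Fu=\operatorname{Frac}\Zu,\qquad \Kloc=\Kint\otimes_{\Zu}\Fu.
\]
The map $\Kint\to\Kloc$ is injective \cite[Remark 3.10]{N18}. A \emph{unit} will mean a unit of $\Zu$, and $F\doteq G$ means that $F$ is a unit times $G$. We define $u_k$ for all $k\in\BZ$ by $u_{k+n}=u_kp^{-1}$.

\subsubsection{Fixed points}
The fixed points of $\sT$ are labeled by $n$-tuples of Young diagrams $\bla=(\lambda^1,\dots,\lambda^n)$, which we call partitions. Set $\lambda^{k+n}=\lambda^k$, and number rows upwards from $0$. For integers $k\le a$, \emph{row $(a,k)$} is row $a-k$ of $\lambda^k$, and $\lambda_{a,k}$ is its length. Thus $(a,k)$ and $(a+n,k+n)$ name the same row. Its boxes have \emph{color} $a\bmod n$ and \emph{height} $a+1-k$. The point $\bla$ lies in $\CM_\bd$ when it has $d_a$ boxes of each color $a$, and we then write $|\bla|=\bd$.

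A column of $\lambda^i$ with $j-i$ boxes has \emph{type} $[i;j)$. We use the same symbol for the vector in $\BZ_{\ge0}^n$ that counts its boxes by color. The number of columns of this type is $m_{ij}(\bla)=\lambda_{j-1,i}-\lambda_{j,i}$.

Write $T_\bmu$ for the tangent space at $\bmu$, and $\Lambda^\bullet T^\vee=\prod(1-w^{-1})$ for a representation $T$ with weights $w$. The localization formula for the Euler characteristic is
\begin{equation}\label{eq:loc}
\chi(\alpha)=\sum_{|\bmu|=\bd}\frac{\alpha|_\bmu}{\Lambda^\bullet T_\bmu^\vee}.
\end{equation}
Let $|\bmu\rangle\in\Kloc$ be the class that restricts to $1$ at $\bmu$ and to $0$ at the other fixed points.

\subsubsection{Tautological and tangent bundles}
The spaces $V_a$ form vector bundles $\CV_a$, which we extend to $a\in\BZ$ by $\CV_{a+n}=\CV_ap^{-2}$. With $[m]=1+q^2+\dots+q^{2m-2}$, we have
\begin{equation}\label{eq:taut}
\CV_a|_\bmu=\sum_{k\le a}u_k^2\,[\mu_{a,k}].
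\end{equation}
By \cite[(3.23)]{N18},
\begin{equation}\label{eq:tangent}
T\CM_\bd=\sum_{a=1}^n\Big((1-q^{-2})(\CV_{a+1}-\CV_a)\CV_a^\vee+u_a^{-2}\CV_a+q^{-2}u_{a+1}^2\CV_a^\vee\Big).
\end{equation}

\subsection{Quantum affine algebra and its Verma module}

\subsubsection{Root generators and anti-involution}
The algebra $\glnhat$ is generated over $\BQ(q)$ by Cartan elements $\psi_i^{\pm1},c^{\pm1}$ and root generators $e_{[i;j)},f_{[i;j)}$, for $1\le i\le n$ and $j>i$. Their relations \cite[Section 2]{N13} will not be needed.

It embeds into the double shuffle algebra $\CA$. Each half $\CA^\pm$ consists of rational functions in colored variables, and is generated by its one-variable elements \cite{N13}. The image of $e_{[i;j)}$ is
\[
R_{ij}=\operatorname{Sym}\Bigg[\prod_{a=i}^{j-2}\Big(1-\frac{z_{a+1}}{q^2z_a}\Big)^{-1}\prod_{i\le a<b<j}\zeta\Big(\frac{z_b}{z_a}\Big)\Bigg].
\]
Here $z_a$ has color $a$, and a variable of color $a+n$ is $p^{-2}$ times one of color $a$. For $z$ of color $a$, the function $\zeta(z/w)$ is $(qz-q^{-1}w)/(z-w)$ if $w$ has color $a$, the reciprocal of this if $w$ has color $a+1$, and $1$ for the other residues. Exchanging the copies of a function in $\CA^+$ and $\CA^-$ defines an anti-involution $\tau$ of $\glnhat\otimes\BQ(q,p)$.

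\subsubsection{Shapovalov form and PBW basis}
The universal Verma module $\Vloc$ over $\Fu$ is induced from a vector $|\emptyset\rangle$ that is killed by all $f_{[i;j)}$, and on which $\psi_i=q^i/u_i$ and $c=q^np$. Its Shapovalov form is determined by $(|\emptyset\rangle,|\emptyset\rangle)=1$ and $(gv,w)=(v,\tau(g)w)$.

List the columns of $\lambda^1,\dots,\lambda^n$ from left to right, and let $e_\bla$ be the product of the root generators $e_{[i;j)}$ of the corresponding types. The vectors $|e_\bla\rangle=e_\bla|\emptyset\rangle$ form the PBW basis of $\Vloc$. Its dual basis for the Shapovalov form is denoted by $|e_\bla\rangle^*$.

\subsection{Action on K-theory}

\subsubsection{Correspondences}
Let $\bd^+=\bd^-+[i;j)$. Negu\c{t} \cite[Section 4]{N18} defines two correspondences, $\fZ_{[i;j)}$ and $\ofZ_{[i;j)}$. A point of either one consists of a point $V^+$ of $\CM_{\bd^+}$, a graded subspace $N\subset V^+$ of dimension $[i;j)$, and a complete flag in $N$, subject to closed conditions. We use only the following consequences of these conditions:
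\begin{itemize}
\item $N$ is preserved by $X$ and $Y$ and killed by $B$;
\item $X|_N$ is nilpotent, and on $\fZ_{[i;j)}$ so is $Y|_N$.
\end{itemize}
The projections $\pi^\pm$ to $\CM_{\bd^\pm}$ send such a point to $V^+$ and to $V^-=V^+/N$.

By \cite[Theorems 1.1 and 1.2]{N18}, the algebra $\CA$ acts on $\Kloc$. In each degree $\psi_i$ and $c$ act by monomials, and
\begin{equation}\label{eq:corr}
e_{[i;j)}\alpha=\pi^+_*\big([\fZ^+_{[i;j)}]\cdot\pi^{-*}\alpha\big),\qquad
f_{[i;j)}\alpha=\pi^-_*\big([\ofZ{}^-_{[i;j)}]\cdot\pi^{+*}\alpha\big)
\end{equation}
for certain non-localized classes on $\fZ_{[i;j)}$ and $\ofZ_{[i;j)}$ respectively. Direct images under non-proper maps are defined by localization. Moreover, there is an isomorphism of $\glnhat$-modules $\Phi\colon\Vloc\to\Kloc$ taking $|\emptyset\rangle$ to the class $1$ on the point $\CM_0$. We identify the two modules by $\Phi$.

The Shapovalov form then becomes
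\begin{equation}\label{eq:form}
(\alpha,\beta)=\const_\bd\cdot\chi(\alpha\otimes\beta\otimes\CD_\bd^{-1}),\qquad \CD_\bd=\bigotimes_{a=1}^n\det\CV_a,
\end{equation}
where $\const_\bd$ is a unit; see \cite[Proposition 2.29]{BF} and \cite[Section 2.3]{Shen}. (Adjointness has to be checked only for the one-variable generators of $\CA^\pm$, where it is the projection formula on $\fZ_{[i;i+1)}$.)

\begin{lemma}\label{lem:proper}
On either correspondence, $\pi^+$ is proper, and $\pi^-$ is proper on the closed subset $Z^0$ where $Y|_N$ is nilpotent. In particular, both projections from $\fZ_{[i;j)}$ are proper.
\end{lemma}

\begin{proof}
Each correspondence is closed in a bundle of flag varieties over $\CM_{\bd^+}$, so $\pi^+$ is proper.

The invariant functions on quiver data are generated by the traces of cycles in $X,Y$ and by the scalars $BwA$, where $w$ is a path in $X,Y$ \cite{LP}. Finitely many of them therefore define a proper map $\phi^+\colon\CM_{\bd^+}\to\BC^r$. The same expressions define a map $\phi^-\colon\CM_{\bd^-}\to\BC^r$. Since $B|_N=0$, the scalars $BwA$ agree on $V^+$ and $V^-$, and $X,Y$ commute on $N$. On $Z^0$ both $X|_N$ and $Y|_N$ are nilpotent, so the traces agree as well. Hence $\phi^-\pi^-=\phi^+\pi^+$ on $Z^0$ with its reduced structure. This composite is proper, and so $\pi^-|_{Z^0}$ is proper.
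\end{proof}

\subsubsection{Matrix coefficients}
For a partition $\bnu$, let $z_{a,k}=u_k^2q^{2\nu_{a,k}}$ be the weight of the first vacant box in row $(a,k)$. When this box can be added to $\bnu$, put
\begin{equation}\label{eq:C}
C_{a,k}(\bnu)=\Big(1-q^{2(\nu_{a,k}-\nu_{a+1,k}+1)}\Big)\Big(1-\frac{q^2z_{a,k}}{z_{a+1,a+1}}\Big)
\prod_{\substack{l\le a\\ l\ne k}}\frac{1-q^2z_{a,k}/z_{a+1,l}}{1-q^2z_{a,k}/z_{a,l}}.
\end{equation}
Almost all factors of the product equal $1$.

A \emph{path of type $[i;j)$} is a sequence of partitions $\bnu^{(i)}\subset\dots\subset\bnu^{(j)}$ in which $\bnu^{(a+1)}$ is obtained from $\bnu^{(a)}$ by adding a box to some row $(a,k_a)$. In other words, it is a standard skew tableau with colors $i,\dots,j-1$. Let $z_a$ be the weight $z_{a,k_a}$ computed for $\bnu^{(a)}$. The \emph{weight} of the path is
\begin{equation}\label{eq:wt}
\mathrm{wt}=\prod_{a=i}^{j-1}C_{a,k_a}(\bnu^{(a)})\ \prod_{a=i}^{j-2}\Big(1-\frac{z_{a+1}}{q^2z_a}\Big)^{-1}.
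\end{equation}
Negu\c{t}'s formula for the action reads
\begin{equation}\label{eq:action}
\langle\bmu|e_{[i;j)}|\bnu\rangle=\kappa\sum_{\text{paths of type $[i;j)$ from $\bnu$ to $\bmu$}}\mathrm{wt},
\end{equation}
where $\kappa$ is a unit depending only on $i$, $j$ and $|\bnu|$.

\begin{remark}
Formula \eqref{eq:action} is \cite[(3.59)]{N18} with the symmetrization written out. There, the value of $R_{ij}$ at the boxes of $\bmu\setminus\bnu$ is multiplied by one factor $(q^{-1}-q)\zeta(z/\chi_\bnu)\tau_+(z)$ per box, in the notation of that paper. In the term belonging to a path, the $\zeta$'s of $R_{ij}$ replace $\bnu$ by $\bnu^{(a)}$ in the factor of the box added at step $a$. By \cite[(3.56)]{N18}, this factor becomes $C_{a,k_a}(\bnu^{(a)})$ times a monomial depending only on $a$ and $|\bnu^{(a)}|$. Orderings of the boxes that are not paths contribute zero.\footnote{Single terms may have the form $0/0$. To evaluate them, multiply the weight of each box by $t^{\text{height}}$ and let $t\to1$. A term vanishes identically unless every row is filled from left to right. The $\zeta$'s between two adjacent rows then telescope: at $t=1$ they have no pole, and they have a simple zero for each step at which the lower row catches up with the upper one. A factor $1-z_{a+1}/q^2z_a$ vanishes only when the upper row overtakes again right after such a step, so the last zero is never cancelled. The same count shows that this evaluation gives the correct matrix coefficients for products of one-variable elements, hence by linearity for all of $\CA^+$.}
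\end{remark}

\section{\texorpdfstring{$K_\sT(\CM_\bd)$}{K-theory} and the dual Verma module}

The main result is the following.

\begin{theorem}[{Shen \cite[Theorem 4.1]{Shen}}]\label{thm:main}
Let $\bd\in\BZ_{\ge0}^n$.

(1) If $|\bla|=\bd$, then $|e_\bla\rangle^*$ lies in $K_\sT(\CM_\bd)$.

(2) These vectors are a basis of $K_\sT(\CM_\bd)$ over $\Zu$.
\end{theorem}

The proof occupies Sections \ref{sec:cells}--\ref{sec:proof}.

To state its consequence, let $\Zp$ be obtained from $\Zu$ by inverting $1-p^{2k}$ for all $k\ge1$. Let $U'$ be the $\Zp$-algebra generated by $e_{[i;j)}$, $f_{[i;j)}$, $\psi_i^{\pm1}$ and $c^{\pm1}$, and let $V'$ be the $\Zp$-span of the PBW basis. We will see that $\tau(U')$ preserves $V'$. The graded dual $(V')^\vee$ is then a $U'$-module by the rule $(g\varphi)(v)=\varphi(\tau(g)v)$. This is the universal dual Verma module, and by a dual Verma module we mean one of its specializations (see Remark \ref{rmk:tau}).

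\begin{corollary}[{cf.\ \cite[Corollary 4.2]{Shen}}]\label{cor:main}
The Shapovalov form gives an isomorphism of $U'$-modules $\Kint\otimes_{\Zu}\Zp\simeq(V')^\vee$.

In particular, let $a_1,\dots,a_n,l\in\BC$ with $l\neq0$, and let $q_0$ be generic. Under $u_i=q_0^{a_i}$, $p=q_0^l$, $q=q_0$, the module $\Kint$ specializes to the dual Verma module of $U_{q_0}(\widehat{\mathfrak{gl}}_n)$ with lowest weight $\psi_i=q_0^{i-a_i}$, $c=q_0^{n+l}$.
\end{corollary}

It is proved in Section \ref{sec:denom}.

\subsection{Tangent weights and attracting cells}\label{sec:cells}

Grade the monomials by
\[
\deg q=0,\qquad \deg u_k^2=-k,\qquad \deg p^2=n.
\]
Then $\deg(u_k^2/u_l^2)=l-k$ for all $k,l\in\BZ$. If $F$ is a rational function of $q$, $u_k^2$ and $p^2$, let $F(s)$ be obtained by multiplying each monomial by $s^{\deg}$. It is a rational function of $s$ over $\Fu$, and $F(1)=F$.

Split the tangent space by degree as $T_\bmu=T_\bmu^{\le0}\oplus T_\bmu^{>0}$. Let $h(\bmu)$ be the sum of the heights of the boxes of $\bmu$, and put
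\[
\Theta_\bmu=\Lambda^\bullet(T_\bmu^{\le0})^\vee,\qquad
b_\bmu=\prod_{i=1}^n\prod_{j>i}\prod_{r=1}^{m_{ij}(\bmu)}(1-q^{2r}).
\]

\begin{lemma}\label{lem:tangent}
The weights of degree zero in $T_\bmu$ are negative powers of $q$. The function $\Theta_\bmu(s)$ is a polynomial in $s$ of degree $h(\bmu)$ with constant term $b_\bmu$.
\end{lemma}

\begin{proof}
Setting $q=1$ does not change degrees. By \eqref{eq:taut} and \eqref{eq:tangent}, it turns $T_\bmu$ into
\[
\sum_{a=1}^n\sum_{k\le a}\mu_{a,k}\Big(\frac{u_k^2}{u_a^2}+\frac{u_{a+1}^2}{u_k^2}\Big).
\]
So there is one weight of negative degree for each box, and its degree is minus the height of the box.

The weights of degree zero are the terms of \eqref{eq:tangent} in which the $u_k$ cancel. Since $(1-q^{-2})[m]^\vee=1-q^{-2m}$, the diagram $\mu^i$ contributes
\[
[\mu_{i,i}]+\sum_{a\ge i}(1-q^{-2\mu_{a,i}})\big([\mu_{a+1,i}]-[\mu_{a,i}]\big)
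=\sum_{a\ge i}q^{-2\mu_{a,i}}\big([\mu_{a,i}]-[\mu_{a+1,i}]\big).
\]
The term $a=j-1$ on the right is $q^{-2}+q^{-4}+\dots+q^{-2m_{ij}(\bmu)}$. Both claims follow.
\end{proof}

From now on, matrices are indexed by the partitions of a fixed degree $\bd$.

\begin{lemma}\label{lem:cells}
There are classes $g_\bnu\in K_\sT(\CM_\bd)$ such that
\[
\det\big(g_\bnu|_\bmu\big)=\prod_\bmu\Lambda^\bullet(T_\bmu^{>0})^\vee.
\]
\end{lemma}

\begin{proof}
Consider the one-parameter subgroup $u_k=t^{Lk}$, $p=t^{-Ln}$, $q=t^{-1}$, with $L\gg0$. By Lemma \ref{lem:tangent}, its weights are positive on each $T_\bnu^{\le0}$ and negative on each $T_\bnu^{>0}$. By \cite{BB}, the points that flow to $\bnu$ as $t\to0$ form a smooth, locally closed, $\sT$-stable subvariety with tangent space $T_\bnu^{\le0}$ at $\bnu$. Let $g_\bnu$ be the structure sheaf of the closure of this cell. The Koszul resolution near $\bnu$ gives $g_\bnu|_\bnu=\Lambda^\bullet(T_\bnu^{>0})^\vee$.

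It remains to see that the matrix is triangular for some order. Embed $\CM_\bd$ equivariantly into a projective space $\BP(H)$ \cite{Sum}. Each fixed point $\bnu$ is a line in $H$, of some weight $\omega(\bnu)$ for our subgroup. Its cell, and hence the closure, lies in the projective subspace spanned by $\bnu$ and the vectors of weight greater than $\omega(\bnu)$. So for $\bmu\ne\bnu$ we have $g_\bnu|_\bmu=0$ unless $\omega(\bmu)>\omega(\bnu)$.
\end{proof}

\subsection{The PBW basis at the fixed points}

Applying \eqref{eq:action} to each factor of $e_\bla$ gives
\[
|e_\bla\rangle\big|_\bmu=\kappa_\bla E_{\bla\bmu},
\]
where $\kappa_\bla$ is a unit independent of $\bmu$. Here $E_{\bla\bmu}$ is a sum over chains of paths leading from $\emptyset$ to $\bmu$, with one path of the corresponding type for each column of $\bla$. Each chain contributes the product of the weights of its paths.

\begin{lemma}\label{lem:pbw}
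\leavevmode
\begin{itemize}
\item[(1)] $E_{\bla\bmu}(s)$ is regular at $s=0$, and is $O(s^{h(\bmu)})$ as $s\to\infty$.
\item[(2)] If $\bmu\ne\bla$ and $h(\bmu)\le h(\bla)$, then $E_{\bla\bmu}(0)=0$.
\item[(3)] $E_{\bla\bla}(0)\doteq b_\bla$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first factor of \eqref{eq:C} does not involve $s$. The second is a polynomial in $s$ with constant term $1$, and its degree $a+1-k$ is the height of the new box. Each remaining factor has the form $(1-q^mws^{l-k})/(1-ws^{l-k})$, with $w$ a monomial and $l\neq k$. It tends to a power of $q$ both at $0$ and at $\infty$.

The other factors of \eqref{eq:wt} become
\begin{equation}\label{eq:link}
\Big(1-\frac{z_{a+1}}{q^2z_a}\,s^{k_a-k_{a+1}}\Big)^{-1}.
\end{equation}
These are finite at $0$ and at $\infty$. This includes the case $k_a=k_{a+1}$, where $z_{a+1}/q^2z_a$ is a negative power of $q$. Since a chain adds each box of $\bmu$ exactly once, (1) follows.

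(2) The factor \eqref{eq:link} vanishes at $s=0$ if $k_{a+1}>k_a$. So a path of type $[i;j)$ contributes at $s=0$ only if
\[
i\ge k_i\ge k_{i+1}\ge\dots\ge k_{j-1}.
\]
The box added at step $a$ then has height $a+1-k_a\ge a+1-i$. The right side is the height of the corresponding box in a column of type $[i;j)$. Summing over the columns of $\bla$, we find that a contributing chain has $h(\bmu)\ge h(\bla)$, with equality only if each of its paths has $k_a=i$ for all $a$.

From any partition there is exactly one such path. It lengthens the first $j-i$ rows of the $i$-th diagram by one box each, so it inserts a column of type $[i;j)$. Hence equality holds for exactly one chain, and this chain ends at $\bla$.

(3) Consider a path of that chain, of type $[i;j)$ and starting at $\bnu$. Put $r_a=\nu_{a,i}-\nu_{a+1,i}+1$. Rows $(a,i)$ and $(a+1,i)$ do not change before step $a$, so the weight of the path at $s=0$ is a power of $q$ times
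\[
\frac{\prod_{a=i}^{j-1}(1-q^{2r_a})}{\prod_{a=i}^{j-2}(1-q^{-2r_a})}\doteq1-q^{2r_{j-1}}=1-q^{2(m_{ij}(\bnu)+1)}.
\]
Thus the $r$-th column of a given type to be inserted contributes $1-q^{2r}$. The product over all columns is $b_\bla$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

First we check that
\begin{equation}\label{eq:integral}
(\alpha,|e_\bla\rangle)\in\Zu\qquad\text{for all }\alpha\in K_\sT(\CM_\bd).
\end{equation}
By \eqref{eq:corr} and the projection formula,
\[
\chi(\beta\otimes e_{[i;j)}\gamma)=\chi(\beta'\otimes\gamma),\qquad
\beta'=\pi^-_*\big([\fZ^+_{[i;j)}]\cdot\pi^{+*}\beta\big).
\]
If $\beta$ lies in $\Kint$, then so does $\beta'$, by Lemma \ref{lem:proper}. Start from $\beta=\alpha\otimes\CD_\bd^{-1}$ and remove the factors of $e_\bla$ one at a time. We end with an element of $K_\sT(\CM_0)=\Zu$, which proves \eqref{eq:integral}.

Now let $P$ be the matrix with entries $P_{\bnu\bla}=(g_\bnu,|e_\bla\rangle)\in\Zu$. By \eqref{eq:loc} and \eqref{eq:form},
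\[
P_{\bnu\bla}=\sum_\bmu\frac{g_\bnu|_\bmu}{\Lambda^\bullet(T_\bmu^{>0})^\vee}\cdot\frac{\const_\bd}{\CD_\bd|_\bmu}\cdot\frac{E_{\bla\bmu}}{\Theta_\bmu}\cdot\kappa_\bla.
\]
This writes $P$ as a product of four matrices. The first has determinant $1$ by Lemma \ref{lem:cells}. The second and fourth are diagonal with unit entries. Therefore
\[
\det P\doteq\Delta,\qquad\text{where }\Delta=\det\big(E_{\bla\bmu}/\Theta_\bmu\big).
\]
In particular $\Delta\in\Zu$, so $\Delta(s)$ is a Laurent polynomial in $s$.

By Lemmas \ref{lem:tangent} and \ref{lem:pbw}(1), each $E_{\bla\bmu}(s)/\Theta_\bmu(s)$ is regular at $0$ and at $\infty$. Hence $\Delta(s)$ does not depend on $s$. At $s=0$ the matrix is triangular for any order refining $h$, with units on the diagonal, by Lemma \ref{lem:pbw}(2) and (3). So $\Delta=\Delta(1)=\Delta(0)$ is a unit, and $P$ is invertible over $\Zu$.

Every $\alpha\in K_\sT(\CM_\bd)$ satisfies
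\[
\alpha=\sum_\bla(\alpha,|e_\bla\rangle)\,|e_\bla\rangle^*.
\]
Taking $\alpha=g_\bnu$ and inverting $P$ expresses each $|e_\bla\rangle^*$ as a $\Zu$-linear combination of the $g_\bnu$. This is part (1). For arbitrary $\alpha$ the coefficients lie in $\Zu$ by \eqref{eq:integral}, which gives part (2). \qed

\begin{example}
Let $n=2$ and $\bd=(1,1)$, and put $x=u_1^2/u_2^2$ and $y=u_2^2/u_3^2$. Both have degree $1$. For the PBW monomials $e_{[1;2)}e_{[2;3)}$, $e_{[1;3)}$, $e_{[2;4)}$, in this order,
\[
\big(E_{\bla\bmu}/\Theta_\bmu\big)=
\begin{pmatrix}
\frac{1-q^2y}{1-y}&0&1-q^2\\[4pt]
\frac{-q^2x}{1-x}&-q^2&0\\[4pt]
\frac{-q^2y}{1-y}&0&-q^2
\end{pmatrix}.
\]
The matrix has poles and is not triangular in any order. It becomes triangular at $x=y=0$, and its determinant is identically $q^4$.
\end{example}

\subsection{Denominators in the action}\label{sec:denom}

By Lemma \ref{lem:proper}, the operators $e_{[i;j)}$ preserve $\Kint$. For $f_{[i;j)}$, the only obstruction to properness is that $Y|_N$ may have nonzero eigenvalues.

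\begin{proposition}\label{prop:denom}
Let $m=\lfloor(j-i)/n\rfloor$. Then $(1-p^2)(1-p^4)\cdots(1-p^{2m})\,f_{[i;j)}$ preserves $\Kint$.
\end{proposition}

\begin{proof}
The component of $N$ of color $j$ has dimension $m$. The coefficients of the characteristic polynomial of $Y^n$ on it are $m$ functions on $\ofZ_{[i;j)}$, of weights $p^{2},p^4,\dots,p^{2m}$. Their common zero set is $Z^0$, because every long path in the cyclic quiver passes many times through the vertex $j$.

Tensor an equivariant coherent sheaf $\mathcal{F}$ on $\ofZ_{[i;j)}$ with the Koszul complex of these functions. The result has class $\prod_{k=1}^m(1-p^{2k})\,[\mathcal{F}]$, and its cohomology is supported on $Z^0$. By Lemma \ref{lem:proper}, its direct image under $\pi^-$ lies in $\Kint$. Now apply this to \eqref{eq:corr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have just shown that $U'$ preserves $\Kint\otimes\Zp$. By Theorem \ref{thm:main}, this lattice and $V'$ are dual to each other under the Shapovalov form. The identity $(g\alpha,v)=(\alpha,\tau(g)v)$ then shows that $\tau(U')$ preserves $V'$, and that $\alpha\mapsto(\alpha,\cdot)$ is an isomorphism of modules onto $(V')^\vee$. If $l\ne0$ and $q_0$ is generic, then $q_0^l$ is not a root of unity, so the specialization extends to $\Zp$.
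\end{proof}

\begin{remark}\label{rmk:tau}
Since $\tau$ depends on $p$, we formed the dual before specializing. If $l\ne0,-n$, then $\tau$ itself specializes to an anti-involution of $U_{q_0}(\widehat{\mathfrak{gl}}_n)$, so the two operations can be done in either order.

To see this, recall that $\glnhat$ is generated over $\BQ(q)$ by the Cartan elements, the simple root generators, and Heisenberg generators $H_{\pm k}$ with $[H_{-k},H_k]\in\BQ(q)^\times(c^k-c^{-k})$ \cite[Proposition 2.21]{N13}. The parameter $p$ enters only through $\tau(H_k)=\rho_kH_{-k}$, with $\rho_k\in\BQ(q,p)^\times$. By \eqref{eq:integral}, the norm of $H_k|\emptyset\rangle$ is a Laurent polynomial in $p$. As a function of $p$, therefore, $\rho_k$ has poles only where $c^{2k}=1$. The vector $\tau(H_{-k})|\emptyset\rangle=\rho_k^{-1}H_k|\emptyset\rangle$ lies in the $\BQ(q)$-span of $V'$, so $\rho_k^{-1}$ has poles only at roots of unity. Both sets are avoided when $l\ne0,-n$ and $q_0$ is generic.
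\end{remark}

\begin{remark}
If $d_n=0$, then $\CM_\bd$ is a finite Laumon space. Only the root generators of $U_q(\mathfrak{sl}_n)$, those with $1\le i<j\le n$, occur, and $p$ drops out of all formulas. Theorem \ref{thm:main} thus contains \cite[Theorem 3.1]{Shen}. In this case $m=0$ in Proposition \ref{prop:denom}, so one obtains the dual Verma module of $U_{q_0}(\mathfrak{sl}_n)$ at every lowest weight.
\end{remark}

\end{document}
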